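\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Std}{\mathrm{Std}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sR}{\mathsf{R}}

\begin{document}
\title{Kazhdan--Lusztig cones and averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Goertzen and Williamson proved that the Kazhdan--Lusztig basis of a Specht module $S^\lambda$ spans the maximal cone preserved by the operators $1+s$ when $\lambda$ is a hook, has two columns, or equals $(n-2,2)$. We give a short proof. Hooks and $(n-2,2)$ become a single case, settled by averaging the arguments of a multilinear form one at a time. The proof needs no Perron--Frobenius theory, no convergence analysis and no prior existence theorem for extremal cones. In a separate section, we extend the theorem to all two-row shapes.
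\end{abstract}

\maketitle

\section{Introduction}

Positivity is among the most useful properties of the Kazhdan--Lusztig basis \cite{KL79,KL80}, and it survives the specialization from the Hecke algebra to the group algebra. One may therefore ask how far positivity determines the basis. For the group algebra of $S_n$, this has been studied by Goertzen and Williamson \cite{GW} and by Pylyavskyy \cite{Pylyavskyy}. For a Specht module $S^\lambda$, Goertzen and Williamson gave the question a geometric form. The Kazhdan--Lusztig basis spans a cone $K$ preserved by $1+s$ for every simple reflection $s$, and for three families of shapes they showed that no larger pointed cone has this property.

The purpose of this paper is to give a simpler proof of their theorem.

\subsection{Main results}

We call a closed convex cone in the real Specht module \emph{invariant} if every $1+s$ preserves it. The negative of an invariant cone is invariant, so uniqueness is always meant up to sign.

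\begin{thm*}[Goertzen--Williamson]
Let $\lambda$ be a hook, a two-column partition, or $(n-2,2)$. Then every pointed invariant cone in $S^\lambda$ lies in $K$ or in $-K$. Thus $K$ is the unique maximal invariant cone.
\end{thm*}

\subsubsection*{The argument (Parabolic Averages)}
An invariant cone is preserved by the average $P_H$ over any standard parabolic subgroup $H$. One such average has rank one, so one Kazhdan--Lusztig coordinate has constant sign on the cone. It remains to pass this sign to the other coordinates. For hooks and for $(n-2,2)$, the elements of $S^\lambda$ are multilinear forms $v$ on $\R^n$, and the coordinates are values of $v$ on fundamental weights. They all come from the first one by the identity
\begin{equation}\label{eq:main}
v(\omega_{b_1},\dots,\omega_{b_k})
=\prod_{r=1}^k(b_r-r+1)\cdot\bigl(P_{[k,b_k]}\cdots P_{[1,b_1]}v\bigr)(e_1,\dots,e_k),
\end{equation}
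where $P_{[a,b]}$ averages over the permutations of $a,\dots,b$.

The proof in \cite[Section~4]{GW} first obtains a minimal cone from a theorem of Mejstrik and Protasov, and takes a Perron--Frobenius vector in its interior. It then reaches the dual basis vectors by iterating products of the operators $1+s$. For $(n-2,2)$ this requires a walk through the $W$-graph, with a case analysis of the terms that survive each limit \cite[Lemma~4.16]{GW}. Here Lemma~\ref{lem:average} replaces the general theory, and \eqref{eq:main} replaces both the walk and the separate treatment of hooks. The only external inputs are the classical descriptions of the bases in Section~\ref{sec:prelim}, which are also used in \cite{GW}.

Several ingredients are not new. The tableaux we call isolated are the starting points of the strategy in \cite{GW}, and for two-column shapes we keep the short combinatorial step of \cite[Lemma~4.13 and Theorem~4.14]{GW}. Parabolic averages occur implicitly as the limits in \cite[Lemma~4.10]{GW}, and their positivity in positive bases of the group algebra is \cite[Proposition~2.7]{Pylyavskyy}. Our proof of their positivity is the least-norm argument familiar from the mean ergodic theorem.

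\subsubsection*{An extension (Two-Row Shapes)}
One more combinatorial argument gives a family which is not covered in \cite{GW}.

\begin{thm*}
The same conclusion holds for every two-row partition.
\end{thm*}

This is proved in Section~\ref{sec:tworow}, on which the first theorem does not depend. The recursion used there is a cell module version of the formula for canonical basis vectors in terms of Jones--Wenzl projectors \cite[Theorem~3.4]{FKK}; see also \cite{Zelevinsky,KirillovLascoux}. We prove the version we need directly.

\subsection{Future directions}

The conclusion fails for $(4,4,1)$, and every failure reported in \cite[Example~4.21]{GW} contains this shape. It would be interesting to know whether, for all shapes not containing it, products of parabolic averages reach every coordinate from a single one.

\section{Preliminaries}\label{sec:prelim}

\subsection{Kazhdan--Lusztig bases and invariant cones}

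Let $\lambda\vdash n$ and $s_i=(i,i+1)$. We regard $S^\lambda$ as an irreducible real representation of $S_n$ with an invariant inner product. For a standard tableau $T\in\Std(\lambda)$, let $D(T)$ be the set of $i$ such that $i+1$ lies in a lower row than $i$. We use the convention of \cite{KL79,GW} for the Kazhdan--Lusztig basis $\{c_T\}$ of $S^\lambda$:
\begin{equation}\label{eq:action}
s_ic_T=\begin{cases}
-c_T,& i\in D(T),\\
c_T+\sum_{U:\,i\in D(U)}\mu(U,T)\,c_U,& i\notin D(T).
\end{cases}
\end{equation}
The weights $\mu(U,T)=\mu(T,U)$ are non-negative integers \cite{KL80}. Let $w_T\colon S^\lambda\to\R$ be the coordinate along $c_T$. Transposing \eqref{eq:action} gives
\begin{equation}\label{eq:dual}
w_T\circ(1+s_i)=\begin{cases}
2w_T,& i\notin D(T),\\
\sum_{U:\,i\notin D(U)}\mu(U,T)\,w_U,& i\in D(T).
\end{cases}
\end{equation}

Cones are always closed and convex. A cone $C$ is \emph{pointed} if $C\cap-C=\{0\}$, and \emph{proper} if it also has non-empty interior. By \eqref{eq:action},
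\[
K=\{v\in S^\lambda\mid w_T(v)\ge0\text{ for all }T\}
\]
is a proper invariant cone.

\begin{definition}
A tableau $T\in\Std(\lambda)$ is \emph{isolated} if no other $U\in\Std(\lambda)$ has $D(U)\subseteq D(T)$.
\end{definition}

\begin{example}\label{ex:row}
The tableau filled with $1,\dots,n$ row by row is isolated. Indeed, if $D(U)\subseteq\{\lambda_1,\lambda_1+\lambda_2,\dots\}$, then the first $\lambda_1$ entries of $U$ must fill the first row, the next $\lambda_2$ must fill the second, and so on.
\end{example}

\subsection{Hook, two-row and two-column shapes}

A \emph{cup diagram} on the points $1,\dots,n$ consists of disjoint non-crossing pairs, called cups, such that no unpaired point lies between the ends of a cup. We recall the following classical descriptions.

\begin{thm}\label{thm:classical}
\leavevmode
\begin{enumerate}
\item \textup{\cite[Proposition~6.6.1]{BB}} For $\lambda=(n-k,1^k)$, the map $T\mapsto D(T)$ is a bijection onto the $k$-subsets of $\{1,\dots,n-1\}$. We have $\mu(U,T)=1$ if $D(U)$ arises from $D(T)$ by changing one element by $\pm1$, and $\mu(U,T)=0$ otherwise.
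\item \textup{\cite{LS,Westbury}} For $\lambda=(n-k,k)$, identify $T$ with the cup diagram whose right endpoints form the second row of $T$. Then $i\in D(T)$ if and only if $\{i,i+1\}$ is a cup. If $i$ and $i+1$ are both unpaired, then $s_ic_T=c_T$. For every other $i\notin D(T)$ we have $s_ic_T=c_T+c_{T^i}$. Here $T^i$ is obtained by joining $i$ to $i+1$, and joining their former partners to each other if there are two of them.
\item \textup{\cite[Corollary~3.2]{KL79}} There is a bijection from $\Std(\lambda)$ to the standard tableaux of the conjugate shape $\lambda'$ which preserves $\mu$ and complements descent sets.
\end{enumerate}
\end{thm}

\subsection{Multilinear forms}

Let $e_1,\dots,e_n$ be the standard basis of $\R^n$, with coordinates $x_1,\dots,x_n$. Put $\alpha_i=x_i-x_{i+1}$ and $\omega_j=e_1+\dots+e_j$, so that $\alpha_i(\omega_j)=\delta_{ij}$. The group $S_n$ acts on $k$-linear forms by $(gv)(y_1,\dots,y_k)=v(g^{-1}y_1,\dots,g^{-1}y_k)$. The next lemma records the usual realizations of our bases by products of roots.

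\begin{lem}\label{lem:forms}
Let $\lambda=(n-k,1^k)$, or let $\lambda=(n-2,2)$ and $k=2$. Then $S^\lambda$ can be realized as a module of $k$-linear forms $v$ on $\R^n$ such that:
\begin{enumerate}
\item $v(e_{a_1},\dots,e_{a_k})=0$ whenever two indices coincide;
\item each $w_T$ is a positive multiple of $v\mapsto v(\omega_{b_1},\dots,\omega_{b_k})$ for some $b_1\le\dots\le b_k$ with $b_r\ge r$;
\item the functional $v\mapsto v(e_1,\dots,e_k)$ is the coordinate of an isolated tableau.
\end{enumerate}
\end{lem}

\begin{proof}
In each case we give non-zero forms which obey \eqref{eq:action}. By irreducibility, they define an embedding of $S^\lambda$.

For a hook and $D(T)=\{b_1<\dots<b_k\}$, take the alternating form $c_T=\alpha_{b_1}\wedge\dots\wedge\alpha_{b_k}$. The reflection $s_i$ negates $\alpha_i$, adds $\alpha_i$ to $\alpha_{i\pm1}$ and fixes the other simple roots, which gives the action in Theorem~\ref{thm:classical}(1). We have $w_T(v)=v(\omega_{b_1},\dots,\omega_{b_k})$. Every $T$ is isolated, and $v(\omega_1,\dots,\omega_k)=v(e_1,\dots,e_k)$.

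For $(n-2,2)$, let $c_T$ be the product of $x_a-x_b$ over the two cups $\{a<b\}$ of $T$, where a product $\xi\eta$ means the symmetric form $\xi\otimes\eta+\eta\otimes\xi$. Then (1) holds because the cups are disjoint. The rule of Theorem~\ref{thm:classical}(2) is immediate unless $T$ has distinct cups $\{i,p\}$ and $\{i+1,q\}$. In that case it is the identity
\[
(s_i-1)\bigl((x_i-x_p)(x_{i+1}-x_q)\bigr)=\alpha_i\,(x_q-x_p),
\]
with both sides negated when $p<i<q$. The basis consists of the forms
\[
\alpha_i\alpha_j\quad(j\ge i+2)\qquad\text{and}\qquad\alpha_i(\alpha_{i-1}+\alpha_i+\alpha_{i+1})\quad(2\le i\le n-2).
\]
Their descent sets are $\{i,j\}$ and $\{i\}$, and their coordinates are $v(\omega_i,\omega_j)$ and $\frac12v(\omega_i,\omega_i)$. The tableau with descent set $\{2\}$ is isolated, and $\frac12v(\omega_2,\omega_2)=v(e_1,e_2)$.
\end{proof}

\section{An Averaging Proof of the Maximal Cone Theorem}\label{sec:proof}

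For a subgroup $H\subseteq S_n$ generated by simple reflections, put
\[
P_H=\frac1{|H|}\sum_{g\in H}g.
\]
When $H$ is the group of permutations of an interval $I\subseteq\{1,\dots,n\}$, we write $P_I$.

\begin{lem}\label{lem:average}
Let $\lambda$ be any partition and let $C\subseteq S^\lambda$ be a pointed invariant cone.
\begin{enumerate}
\item We have $P_HC\subseteq C$. Hence, if a functional $f$ is non-negative on $C$, so is $f\circ P_H$.
\item If $T$ is isolated, then $w_T$ is non-negative on $C$ or on $-C$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Given $v\in C$, choose $u$ of least norm in the closed set $\{u\in C\mid P_Hu=P_Hv\}$. For $s_i\in H$, the orthogonal projection $\frac12(1+s_i)$ preserves this set and shortens every vector that it does not fix. So $H$ fixes $u$, and $P_Hv=P_Hu=u\in C$.

(2) Take $H=\langle s_i\mid i\notin D(T)\rangle$. Each $c_U$ with $U\ne T$ is negated by a generator of $H$, and is therefore killed by $P_H$. Thus $P_Hv=w_T(v)P_Hc_T$ for all $v$. Also $P_Hc_T\neq0$, since $w_T\circ P_H=w_T$ by \eqref{eq:dual}. If $w_T$ took both signs on $C$, then (1) would put both $\pm P_Hc_T$ in $C$, contradicting pointedness.
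\end{proof}

\begin{thm}\label{thm:main}
Let $\lambda$ be a hook, a two-column partition, or $(n-2,2)$. Then every pointed invariant cone $C\subseteq S^\lambda$ lies in $K$ or in $-K$.
\end{thm}

\begin{proof}
Let $\lambda$ be a hook or $(n-2,2)$, and realize $S^\lambda$ as in Lemma~\ref{lem:forms}. By Lemma~\ref{lem:average}(2), after replacing $C$ by $-C$ if necessary, we have $v(e_1,\dots,e_k)\ge0$ for all $v\in C$. Fix $T$, take $b_1\le\dots\le b_k$ as in Lemma~\ref{lem:forms}(2), and put
\[
f_r(v)=v(e_1,\dots,e_r,\omega_{b_{r+1}},\dots,\omega_{b_k}),\qquad 0\le r\le k.
\]
For $r\geq 1$, the permutations of $[r,b_r]$ fix every argument here except $e_r$, which they average to $(e_r+\dots+e_{b_r})/(b_r-r+1)$. By Lemma~\ref{lem:forms}(1), adding multiples of $e_1,\dots,e_{r-1}$ to the $r$-th argument does not change the value. Hence
\[
f_{r-1}=(b_r-r+1)\,f_r\circ P_{[r,b_r]},
\]
and iterating gives \eqref{eq:main}. Since $f_k$ is non-negative on $C$, so is $f_0$ by Lemma~\ref{lem:average}(1). As $w_T$ is a positive multiple of $f_0$ and $T$ was arbitrary, $C\subseteq K$.

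Now let $\lambda$ have two columns, and let $X$ be the set of coordinates $w_T$ that are non-negative on $C$. By Example~\ref{ex:row} and Lemma~\ref{lem:average}(2), we may assume that $X$ is non-empty. By Theorem~\ref{thm:classical}(3), the sum in \eqref{eq:dual} has the same coefficients as the sum in \eqref{eq:action} for the two-row shape $\lambda'$, so it has at most one non-zero term. For $w_T\in X$, the functional $w_T\circ(1+s_i)$ is non-negative on $C$, and is therefore zero or a positive multiple of an element of $X$. Thus $X$ spans a non-zero submodule of the irreducible module $(S^\lambda)^*$. So $X$ contains every coordinate, and $C\subseteq K$.
\end{proof}

\begin{rem}
The statement about minimal cones follows by duality. The operators $1+s_i$ are self-adjoint, so the dual $C^*$ of a proper invariant cone $C$ is again proper and invariant. From $C^*\subseteq\pm K$ we get $C\supseteq\pm K^*$. Hence the dual Kazhdan--Lusztig basis spans the unique minimal invariant cone for these shapes.
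\end{rem}

\begin{rem}
Lemma~\ref{lem:average} also gives the existence of extremal cones for arbitrary $\lambda$, which is \cite[Theorem~4.5]{GW}. Fix an isolated $T$, and let $M$ be the set of $v$ with $w_T(Av)\ge0$ for every product $A$ of operators $1+s_i$, including the empty product. This is an invariant cone containing $K$. It is pointed, because $M\cap-M$ is a submodule on which $w_T$ vanishes. By Lemma~\ref{lem:average}(2), every pointed invariant cone lies in $M$ or $-M$. So $M$ is maximal and $M^*$ is minimal.
\end{rem}

\section{An Extension to Two-Row Shapes}\label{sec:tworow}

Let $\lambda=(N,k)$ with $N+k=n$. We complete each cup diagram by adding points $n+1,\dots,2N$ and joining them to the unpaired points without crossings. This identifies $\Std(\lambda)$ with the non-crossing perfect matchings of $1,\dots,2N$ in which all added points are right endpoints. The operation $T\mapsto T^i$ commutes with completion. We encode a matching by a word, writing $\sL$ for a left endpoint and $\sR$ for a right endpoint. The tableau of Example~\ref{ex:row} becomes $\sL^N\sR^N$.

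\begin{lem}\label{lem:merge}
Suppose that $T$ reads $\sL^a\sR^a\sL^b\sR^b$ on an interval $B$, where $a,b\ge1$, and let $I\subseteq B$ be the interval occupied by $\sR^a\sL^b$. Let $T'$ be obtained by writing $\sL^b\sR^a$ on $I$ instead. Then $w_{T'}\circ P_I$ is a positive multiple of $w_T$.
\end{lem}

\begin{proof}
Since $I$ ends with a left endpoint of $T$, it lies in $[1,n]$, and so $T'\in\Std(\lambda)$. Put $m=a+b=|I|$. On $B$, the matching $T'$ consists of $m$ nested cups, and $I$ contains the two middle points of $B$.

Suppose that $w_{T'}(P_Ic_U)\ne0$. We show that $U=T$. No cup of $U$ lies within $I$, since otherwise some $\{i,i+1\}\subseteq I$ would be a cup and $P_Ic_U$ would vanish. So $m$ cups of $U$ have an endpoint in $I$, and $N-m$ do not. The latter persist in every term when we apply reflections $s_i$ with $i,i+1\in I$, so they are cups of $T'$. None of them lies in $B$: such a cup would enclose $I$, hence $m$ cups of $U$, but it encloses at most $2m-2$ points. They are therefore exactly the $N-m$ cups of $T'$ outside $B$. Thus $U$ agrees with $T$ outside $B$ and matches $I$ with $B\setminus I$. There is only one non-crossing way to do this, so $U=T$.

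It remains to show that $w_{T'}(P_Ic_T)>0$. If a matching $U$ reads $\sR\sL$ at $i,i+1$, then $U^i$ is obtained by exchanging these two letters. We can pass from $T$ to $T'$ by $ab$ such exchanges within $I$, and the corresponding product $A$ of operators $1+s_i$ satisfies $w_{T'}(Ac_T)\ge1$. Now $P_Ic_T\in K$ by Lemma~\ref{lem:average}(1), and $w_T(P_Ic_T)=1$ by \eqref{eq:dual}, as $T$ has no cup within $I$. Hence $P_Ic_T-c_T\in K$, and
\[
2^{ab}\,w_{T'}(P_Ic_T)=w_{T'}(AP_Ic_T)\ge w_{T'}(Ac_T)\ge1.\qedhere
\]
\end{proof}

\begin{thm}
Let $\lambda$ be a two-row partition. Then every pointed invariant cone $C\subseteq S^\lambda$ lies in $K$ or in $-K$.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:average}(2), we may assume that the coordinate of $\sL^N\sR^N$ is non-negative on $C$. We prove the same for every $w_T$, by induction on the number of occurrences of $\sR\sL$ in $T$. If there is one, choose cups $\{p,q\}$ and $\{q+1,r\}$ with $p<q<q+1<r$ and $r-p$ minimal. Neither cup encloses an occurrence of $\sR\sL$, so $T$ reads $\sL^a\sR^a\sL^b\sR^b$ on $[p,r]$. The word $T'$ of Lemma~\ref{lem:merge} has one occurrence fewer, so $w_{T'}$ is non-negative on $C$. By Lemmas~\ref{lem:average}(1) and~\ref{lem:merge}, so is $w_T$.
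\end{proof}

\begin{thebibliography}{10}

\bibitem{BB}
A.~Bj\"orner and F.~Brenti, \emph{Combinatorics of Coxeter groups}, Graduate Texts in Mathematics 231, Springer, 2005.

\bibitem{FKK}
I.~Frenkel, M.~Khovanov and A.~Kirillov, Jr., \emph{Kazhdan--Lusztig polynomials and canonical basis}, Transform. Groups \textbf{3} (1998), 321--336; arXiv:q-alg/9709042.

\bibitem{GW}
T.~Goertzen and G.~Williamson, \emph{Kazhdan--Lusztig basis and optimization}, arXiv:2604.18894, 2026.

\bibitem{KL79}
D.~Kazhdan and G.~Lusztig, \emph{Representations of Coxeter groups and Hecke algebras}, Invent. Math. \textbf{53} (1979), 165--184.

\bibitem{KL80}
D.~Kazhdan and G.~Lusztig, \emph{Schubert varieties and Poincar\'e duality}, Proc. Sympos. Pure Math. \textbf{36} (1980), 185--203.

\bibitem{KirillovLascoux}
A.~Kirillov, Jr. and A.~Lascoux, \emph{Factorization of Kazhdan--Lusztig elements for Grassmanians}, arXiv:math/9902072, 1999.

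\bibitem{LS}
A.~Lascoux and M.-P.~Sch\"utzenberger, \emph{Polyn\^omes de Kazhdan \& Lusztig pour les grassmanniennes}, Ast\'erisque \textbf{87--88} (1981), 249--266.

\bibitem{Pylyavskyy}
P.~Pylyavskyy, \emph{Positive bases of the symmetric group algebra}, arXiv:2612.09181, 2026.

\bibitem{Westbury}
B.~W.~Westbury, \emph{The representation theory of the Temperley--Lieb algebras}, Math. Z. \textbf{219} (1995), 539--565.

\bibitem{Zelevinsky}
A.~V.~Zelevinsky, \emph{Small resolutions of singularities of Schubert varieties}, Funct. Anal. Appl. \textbf{17} (1983), 142--144.

\end{thebibliography}

\end{document}
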